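\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{NONRADIAL INSTABILITY OF REAL SCALAR BOSON STARS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study linear perturbations of the static, spherically symmetric, asymptotically flat solutions of the Einstein-Klein-Gordon equations for a real field with a mass and a polynomial self-interaction. These solutions have a naked singularity, where $g_{tt}\propto r^{\eta-1}$ with $\eta>0$. Numerical work has shown that some of them are stable against radial perturbations. We prove that all of them are nevertheless unstable. For $\eta\neq3$ every sufficiently large multipole $\ell$ carries an exponentially growing even-parity mode, with a growth rate asymptotically proportional to $\ell^{4/(1+\eta)}$. For $\eta\geq3$ there is a growing radial mode. All these modes stay bounded relative to the background at the singularity.
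\end{abstract}

\section{Introduction}

Self-gravitating scalar fields are studied as candidates for dark matter and as compact objects which could imitate black holes. A complex field forms regular boson stars \cite{rev}. The static configurations of a real field instead contain a naked singularity, both in the massless case \cite{fisher} and with a mass and a self-interaction \cite{js,zs}. Their stability therefore bears on cosmic censorship.

The radial instability of the massless solution was found by Bronnikov and Khodunov \cite{bk}. Jetzer and Scialom \cite{js} argued that all solutions with a mass and a quartic term are radially unstable. Clayton, Demopoulos and L\'egar\'e \cite{cdl} showed that a term was missing in their variational bound. They found numerically a branch of massive solutions with no bounded growing radial mode, and asked whether nonspherical perturbations destabilize it. For power-law potentials Tugay, Zhdanov and Taistra \cite{tzt} likewise find growing radial modes only below a critical scalar charge. The odd-parity perturbations are stable \cite{ssz}. For even parity, coupled master equations are known \cite{jrr}, but to our knowledge the stability question has remained open. The closest results concern vacuum singularities. Gleiser and Dotti \cite{gd} found explicit growing modes of the negative mass Schwarzschild metric, and Gleiser \cite{gl} found growing modes of the Levi-Civita metrics.

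In this paper we prove that every nontrivial static solution is linearly unstable, including those on the radially stable branches. We first derive an analytic criterion for radial instability. We then obtain a variational principle for the even-parity perturbations and use it to construct growing modes for all large multipoles, with growth rates which tend to infinity. The construction fails for a single value of the exponent of the singularity, and that value is covered by the radial criterion. The full statement is given at the end of Section 6.

\section{Basic equations and static solutions}

With $4\pi G=1$ and signature $(-+++)$ the field equations are
\begin{equation}
{\cal E}\equiv{\rm Ric}-2\,d\phi\otimes d\phi-2Ug=0,\qquad \Box\phi=U_\phi .
\end{equation}
We take for $U$ any polynomial in $\phi^2$ with nonnegative coefficients and $U(0)=0$. This includes $U=0$, the potential $\frac12m^2\phi^2+\frac14\tilde\lambda\phi^4$ of Ref.~\cite{js}, and the potentials of Ref.~\cite{tzt}. We write the static metric as
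\begin{equation}
g=-e^{\nu}dt^2+r^2(s\,dx^2+d\Omega^2),\qquad x=\ln r,\qquad e^\nu=h^2s/r^2 .
\end{equation}
A dot denotes $d/dx$. With $p=\dot\phi$ and $a=\dot h/h$ the static equations read
\begin{equation}
a=s(1-2r^2U),\qquad \partial_x(hs)=(1+p^2)hs,\qquad \dot p+ap=sr^2U_\phi . \label{bg}
\end{equation}
We consider all asymptotically flat solutions with $\phi\not\equiv0$. By this we mean that, for $r\to\infty$, both $r(e^\nu-1)$ and $r(s^{-1}-1)$ tend to $-2M$, that $\phi\to0$, and that $rp$ is bounded.

Zhdanov and Stashko (Ref.~\cite{zs}, the Theorem and Lemma 4) proved that such a solution extends to all $r>0$ and that there are finite limits
\begin{equation}
h\to h_0>0,\qquad p\to p_0\neq0\qquad(r\to0). \label{lim}
\end{equation}
They state this for $M>0$, but the sign of $M$ does not enter their proof. We set
\begin{equation}
\eta=p_0^2,\qquad q=1+\eta,\qquad \alpha=\frac4q-1=\frac{3-\eta}{1+\eta}\in(-1,3).
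\end{equation}

At the origin $\phi=O(|x|)$, so that $r^2U$, $r^2U_\phi$ and $r^2U_{\phi\phi}$ tend to zero. Eqs.~(\ref{bg}) give first $s=O(r)$, then $p-p_0=O(r)$, and finally
\begin{equation}
s/r^q\to s_0>0\qquad(r\to0). \label{s0}
\end{equation}
At infinity $s\to1$, $h/r\to1$, and $\phi$ and $p$ are $O(1/r)$. If $U$ has a mass term, comparison with $e^{-mr/2}$ by the maximum principle shows that $\phi$ decays exponentially, and then so does $p$. In all cases $r^3U$ and $r^2U_\phi$ tend to zero. Hence $s$ and $p$ are bounded on $0<r<\infty$, and
\begin{equation}
|a|+|\dot p|\leq Cs,\qquad U_{\phi\phi}\geq0. \label{bounds}
\end{equation}

By a \emph{regular growing mode} we mean a smooth solution of the linearized equations which is proportional to $e^{\kappa t}$ with $\kappa>0$ and is not pure gauge. We require in addition that $\delta\phi$ and the components of $\delta g$ in the static orthonormal frame are bounded at $r=0$ and vanish at infinity. At the origin this is the condition used in Refs.~\cite{cdl,tzt}. It excludes logarithmic terms, which would change the exponents of the singularity.

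\section{Radial perturbations}

For $\delta\phi=e^{\kappa t}\chi(r)$ the pulsation equation of Ref.~\cite{js} takes the form
\begin{equation}
\partial_x(h\dot\chi)=h(K+P)\chi,\qquad K=\frac{\kappa^2r^4}{h^2},\qquad P=sr^2U_{\phi\phi}+2ap^2+4p\dot p. \label{rad}
\end{equation}
The metric perturbations are $\delta\ln s=2p\chi$ and $\delta\nu=2p\chi+4\int_x^\infty\dot p\chi\,dx$, times $e^{\kappa t}$. Thus $-\kappa^2$ is an eigenvalue of the form $E_0[\chi]=\int h(\dot\chi^2+P\chi^2)dx$ in $L^2(r^4h^{-1}dx)$.

The negative part of $P$ is $O(s)$. It is relatively compact, because finite energy implies $\chi^2=O(|x|)$ at the origin, while $hs\ll r^4/h$ at infinity. So there is a negative eigenvalue as soon as $E_0$ takes a negative value. The eigenfunction decays exponentially at infinity. At the origin the right-hand side of Eq.~(\ref{rad}) is $O(r|x|^{1/2})$, so that $h\dot\chi$ has a limit. This limit vanishes since $\dot\chi\in L^2(dx)$. Then $\dot\chi$ is integrable, $\chi$ is bounded, and the mode is regular.

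As a trial function we use the generator of dilations, $\chi=p$, as in Derrick's argument \cite{der}. Cutting it off at a large radius changes $E_0$ by an arbitrarily small amount. With $Z=h(a+p^2-3)$, differentiation of Eqs.~(\ref{bg}) gives
\begin{equation}
\dot Z=-2hs,\qquad -\partial_x(h\dot p)+hPp=Z\dot p-2hsp .
\end{equation}
Multiplying the second equation by $p$ and integrating by parts we get
\begin{equation}
E_0[p]=-\int hsp^2dx-\tfrac12h_0\,\eta(\eta-3). \label{E0}
\end{equation}
Therefore every solution with $\eta\geq3$ has a regular growing radial mode.

The integral in Eq.~(\ref{E0}) can be evaluated. The function $Z+2hs$ has derivative $2hsp^2$ and runs from $h_0(\eta-3)$ to $6M$. It follows that a regular growing radial mode exists whenever
\begin{equation}
-2E_0[p]=6M+h_0(\eta-1)(\eta-3)>0. \label{crit}
\end{equation}
For $U=0$ one has $h_0(\eta-1)=2M$, and the criterion reduces to $M>0$.

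\section{Nonradial perturbations}

Let $Y$ be a spherical harmonic with $\ell\geq2$. We put
\[
\lambda=\tfrac12\ell(\ell+1),\qquad \mu=1-\lambda^{-1},\qquad Y_{AB}=\hat\nabla_A\hat\nabla_BY+\lambda\Omega_{AB}Y,
\]
where $\hat\nabla$ is the connection of the unit sphere metric $\Omega_{AB}$. The master equations of Ref.~\cite{jrr} have a denominator proportional to $2\lambda s+a+p^2-3$, which vanishes at a finite radius if $\eta<3$. We avoid it by working directly with
\begin{equation}
\begin{split}
\delta g&=e^{\kappa t}\Big[(-e^\nu n\,dt^2+2j\,dt\,dx-r^2s\,w\,dx^2)Y+\frac2\lambda r^2\Gamma\,Y_{AB}\,d\theta^Ad\theta^B\Big],\\
\delta\phi&=e^{\kappa t}\chi Y .
\end{split}\label{ans}
\end{equation}
In this gauge the spheres of a time slice move by inverse mean curvature, as in Geroch's argument for the positivity of mass \cite{ger}.

We use the standard $2+2$ decomposition \cite{gs}. Let $b,c$ and $\nabla$ refer to the $(t,x)$ plane, and write $\delta g_{bc}=k_{bc}Y$, $k=k^b{}_b$ and $\delta g_{AB}=r^2{\sf G}Y_{AB}$. Then
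\begin{align*}
\delta R^b{}_c&=\delta\big[\tfrac12R^{(2)}\delta^b_c-2r^{-1}\nabla^b\nabla_cr\big]+\lambda r^{-2}k^b{}_cY,\\
r^2\delta R^A{}_A&=-\delta\big[\nabla^b\nabla_br^2\big]+\lambda\big[k+2(\lambda-1){\sf G}\big]Y,\\
2\,\delta R_{bA}&=\big[\nabla^ck_{bc}-r\nabla_b(k/r)-(\lambda-1)\nabla_b{\sf G}\big]\partial_AY,\\
2r^2(\delta R^A{}_B)^{\rm tracefree}&=-\big[k+\nabla^b(r^2\nabla_b{\sf G})\big]Y^A{}_B,
\end{align*}
where $\delta[\ ]$ is the variation of the two-metric at fixed angles. Set $J=\kappa e^{-\nu}j$. The components ${\cal E}^x{}_t$, ${\cal E}_{tA}$, ${\cal E}^x{}_x-{\cal E}^t{}_t$, ${\cal E}^A{}_A$, the tracefree part of ${\cal E}^A{}_B$ and the Klein-Gordon equation give, in this order,
\begin{gather}
\lambda j=\kappa r^2(w+2p\chi), \label{e1}\\
\partial_x(hj/r^2)=\kappa hs(2\mu\Gamma-w), \label{e2}\\
\dot n-\dot w+2J-\lambda s(n+w)-4p\dot\chi=0, \label{e3}\\
\dot n+\dot w+2aw+2J-\lambda s(n-w)-4\lambda\mu s\Gamma+4sr^2U_\phi\chi=0, \label{e4}\\
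h^{-1}\partial_x(h\dot\Gamma)-K\Gamma+\tfrac12\lambda s(n-w)=0, \label{e5}\\
h^{-1}\partial_x(h\dot\chi)-(K+2\lambda s+sr^2U_{\phi\phi})\chi+sr^2U_\phi w+\tfrac12p(\dot n+\dot w+2J)=0. \label{e6}
\end{gather}

We introduce
\begin{equation}
v=w+2p\chi,\qquad f=n-w-4p\chi,\qquad z=2(p\chi+\mu\Gamma).
\end{equation}
Eq.~(\ref{e1}) gives $j=\kappa r^2v/\lambda$ and $J=Kv/(\lambda s)$. Eq.~(\ref{e2}) and the difference of Eqs.~(\ref{e4}) and (\ref{e3}) both reduce to
\begin{equation}
\partial_x(hv)=\lambda sh(z-v). \label{v}
\end{equation}
Eqs.~(\ref{e3}), (\ref{e5}) and (\ref{e6}) are then equivalent to
\begin{align}
\dot f-\lambda sf&=2\lambda sv-4\dot p\chi-2Kv/(\lambda s), \label{f}\\
h^{-1}\partial_x(h\dot\Gamma)&=(K+2\lambda\mu s)\Gamma-\lambda s(z+\tfrac12f), \label{G}\\
h^{-1}\partial_x(h\dot\chi)&=(K+2\lambda s+P)\chi-\lambda sp(z+\tfrac12f)-\dot pv. \label{chi}
\end{align}

Two Einstein equations remain. When Eqs.~(\ref{v})--(\ref{chi}) hold, the only components of ${\cal E}-\frac12g\,{\rm tr}\,{\cal E}$ which can be nonzero at first order are the $xA$ component $e^{\kappa t}{\cal A}\,\partial_AY$ and the $AB$ component $e^{\kappa t}{\cal B}\,\Omega_{AB}Y$. Here
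\begin{equation}
2{\cal A}=-\dot n-\tfrac12(a+p^2-3)n-\tfrac12(a+p^2+1)w-J-2\mu\dot\Gamma-4p\chi. \label{A}
\end{equation}
The contracted Bianchi identity gives ${\cal B}=-\lambda{\cal A}$ and $\partial_x(h{\cal A})=\lambda s\,h{\cal A}$. Thus ${\cal A}$ either vanishes identically or grows like $r^{\lambda-1+o(1)}$. Hence a solution of Eqs.~(\ref{v})--(\ref{chi}) for which ${\cal A}$ is bounded at infinity solves all the linearized equations.

\section{Variational principle and large multipoles}

We regard $u=(\chi,\sqrt\mu\,\Gamma)$ as the unknown, and define $v$ as the solution of Eq.~(\ref{v}) which vanishes at the origin. We shall see in Section 6 that Eqs.~(\ref{f})--(\ref{chi}) follow from the stationarity of
\begin{equation}
\begin{split}
Q[u]=\frac1{h_0}\int h\Big\{&|\dot u|^2+(K+2\lambda s+P)\chi^2+\mu(K+2\lambda\mu s)\Gamma^2\\
&-\frac{\lambda s}2(z^2-v^2)-2\dot p\chi v-\frac{Kv^2}{2\lambda s}\Big\}\,dx .
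\end{split}\label{Q}
\end{equation}
To study large $\lambda$ we rescale the radial coordinate and the growth rate:
\begin{equation}
\tau=\lambda\int_{-\infty}^xs\,dx,\qquad \kappa^2=\sigma\,q\,h_0^2\Big(\frac{\lambda s_0}q\Big)^{4/q}. \label{scale}
\end{equation}
A prime denotes $d/d\tau$, and from now on integrals are over $0<\tau<\infty$ unless indicated. The parameter $\sigma$ lies in a fixed compact subinterval of $(0,\infty)$. We take $\lambda$ large, and $C$ denotes constants independent of $\lambda$.

Put $H=h/h_0$, $\epsilon=H'/H$ and $\gamma=\lambda s$, and define $\Theta$ by $K/\gamma=\sigma\Theta$. Then $\Theta$ does not depend on $\sigma$, and $\Theta'/\Theta=(3-a-p^2)/\gamma$. From Section 2 we have everywhere
\begin{equation}
|\epsilon|+|p'|\leq C/\lambda,\qquad \gamma\geq C^{-1}\min(\tau,\lambda),\qquad |\Theta'/\Theta|\leq C/\gamma. \label{glob}
\end{equation}
As $\lambda\to\infty$, any interval $0<\tau\leq R$ shrinks to $r=0$. By Eqs.~(\ref{lim}) and (\ref{s0}) we have, uniformly on such an interval,
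\begin{equation}
H\to1,\quad \frac\gamma{q\tau}\to1,\quad \frac\Theta{\tau^\alpha}\to1,\quad p\to p_0,\quad r^2U_{\phi\phi}\to0. \label{loc}
\end{equation}

We need an elementary inequality. Let $\omega>0$ satisfy $|\omega'|\leq\omega$ on $(\tau_0,\infty)$. Let $y(\tau)$ be the integral of $e^{-|\tau-\tau_1|}F(\tau_1)$ over $\tau_0<\tau_1<\tau$, or over $\tau_1>\tau$. Then
\begin{equation}
\int_{\tau_0}^\infty\omega y^2\leq4\int_{\tau_0}^\infty\omega F^2. \label{young}
\end{equation}
This is Young's inequality, since the kernel which maps $\sqrt\omega F$ to $\sqrt\omega\,y$ is one-sided and bounded by $e^{-|\tau-\tau_1|/2}$.

Eq.~(\ref{v}) reads $(Hv)'+Hv=Hz$, so the choice $\omega=1/H$ gives $\int Hv^2\leq4\int Hz^2$. For $W=z-v$ it also gives $H(z^2-v^2)=HW^2+(Hv^2)'+\epsilon Hv^2$. Hence
\begin{equation}
Q=N_\sigma-B_\sigma+{\cal R},\qquad |{\cal R}|\leq\frac C\lambda\int H|u|^2, \label{split}
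\end{equation}
where
\begin{align}
N_\sigma&=\int H\big\{\gamma|u'|^2+(2+\sigma\Theta)|u|^2+\lambda^{-1}r^2U_{\phi\phi}\chi^2\big\},\\
B_\sigma&=\frac12\int H\big\{W^2+\sigma\Theta v^2/\gamma\big\}.
\end{align}
We work in the Hilbert space of all $u$ with $\|u\|^2\equiv N_1[u]<\infty$. The form $B_\sigma$ has two properties which will give compactness.

First, its tail is small. For $R$ larger than a fixed $R_0$,
\begin{equation}
\int_{2R}^\infty H\big\{W^2+\Theta v^2/\gamma\big\}\leq C\Big(\frac1R+\frac1\lambda\Big)\|u\|^2, \label{tail}
\end{equation}
with $C$ independent of $R$. To see this, let $\vartheta$ rise linearly from $0$ at $\tau=R$ to $1$ at $\tau=2R$, and be constant elsewhere. We have
\[
(\vartheta W)'+\vartheta W=\vartheta(z'+\epsilon v)+\vartheta'W,\qquad |z'|\leq C|u'|+C|u|/\lambda .
\]
Eq.~(\ref{young}) with $\omega=H$ and the lower bound on $\gamma$ give the estimate for $W$. Next take the cutoff at $R_0$ and apply Eq.~(\ref{young}) to $\vartheta Hv$ with $\omega=\Theta/H$. This weight is admissible for large $R_0$ by Eq.~(\ref{glob}), and $\Theta\leq C$ on $[R_0,2R_0]$. We get $\int_{2R_0}^\infty H\Theta v^2\leq C\|u\|^2$, and the lower bound on $\gamma$ completes the proof.

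Second, on $0<\tau\leq2R$ the Cauchy-Schwarz inequality and Eq.~(\ref{v}) give
\begin{equation}
|u|^2+v^2/\tau^2\leq C_R(1+|\ln\tau|)\,\|u\|^2. \label{log}
\end{equation}
A sequence of bounded norm has a subsequence which converges locally uniformly on $(0,\infty)$. By Eq.~(\ref{log}) and dominated convergence, the contribution of $(0,2R)$ to $B_\sigma$ then converges as well. This holds for fixed $\lambda$ and, by Eq.~(\ref{loc}), also for $\lambda\to\infty$.

Let $Q^\infty_\sigma=N^\infty_\sigma-B^\infty_\sigma$ be the form with the limiting coefficients (\ref{loc}) and $\mu=1$. It satisfies the same estimates. The component of $u$ orthogonal to $(p_0,1)$ appears only in $N^\infty_\sigma$ and contributes positively. The parallel component is $z/(2\sqrt q)$ and contributes $E+\sigma T$, where
\begin{equation}
E=\int\Big\{\frac\tau4z'^2+\frac{z^2}{2q}-\frac12v'^2\Big\},\qquad T=\frac1{4q}\int\tau^\alpha\Big\{z^2-\frac{2v^2}\tau\Big\},
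\end{equation}
with $v'+v=z$ and $v(0)=0$.

The decisive step is to introduce $y=v-\tau z$, for which $y'=-v-\tau z'$. Integration by parts gives
\[
\int v'^2=\int(z^2-v^2)=-\int vz',\qquad \int\tau^\beta vz=\int\Big(\tau^\beta-\frac\beta2\tau^{\beta-1}\Big)v^2 ,
\]
which we use with $\beta=-1$ and $\beta=\alpha-1$. The boundary terms vanish at the origin by Eq.~(\ref{log}), and at infinity by integrability. Expanding the squares and using $4/q=1+\alpha$, we obtain the identities
\begin{align}
E&=\frac14\int\Big(\frac{y'^2}\tau+\frac{y^2}{2\tau^2}\Big)+\frac\alpha8\int z^2, \label{idE}\\
4qT&=\int\tau^{\alpha-2}y^2-\alpha\int\tau^{\alpha-2}v^2. \label{idT}
\end{align}
The trial function $z=e^{-\tau}$, $v=\tau e^{-\tau}$ has $y=0$. For it $E$ has the sign of $\alpha$, and $T$ has the opposite sign.

Suppose that $\eta<3$, so that $\alpha>0$. Then $E\geq\frac\alpha8\int z^2$. From $\int\tau^\alpha z^2\geq\int(\tau^\alpha-\alpha\tau^{\alpha-1})v^2$ and Hardy's inequality we get
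\[
-4qT\leq\int(2+\alpha-\tau)\tau^{\alpha-1}v^2\leq C\int\frac{v^2}{\tau^2}\leq4C\int v'^2\leq4C\int z^2 .
\]
Together with the trial function, this shows that
\begin{equation}
1/\sigma_*=\sup_{z\neq0}(-T/E)\qquad(\eta<3) \label{s1}
\end{equation}
is finite and positive.

Suppose that $\eta>3$, so that $\alpha<0$. Then $T$ is positive definite by Eq.~(\ref{idT}). Since $z'=W'+W$ with $W=v'$, we have $\int\tau z'^2\geq\int(\tau-1)W^2$. Hence
\[
-E\leq\frac14\int(3-\tau)W^2\leq\frac34\int_0^3W^2\leq CT .
\]
The last step uses $W=(v-y)/\tau-v$, Eq.~(\ref{idT}), and $\tau^\alpha\geq3^\alpha$ on $(0,3)$. Together with the trial function, this shows that
\begin{equation}
\sigma_*=\sup_{z\neq0}(-E/T)\qquad(\eta>3) \label{s2}
\end{equation}
is finite and positive.

In both cases $\sigma_*$ depends only on $\eta$. For $\sigma>0$ on one side of $\sigma_*$ we have $Q_\sigma^\infty[u]>0$ for all $u\neq0$. On the other side $Q^\infty_\sigma$ takes negative values.

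\section{Dynamical instability}

Let $\eta\neq3$ and fix $0<\delta<\sigma_*$. Call $\sigma_+$ the endpoint of $[\sigma_*-\delta,\sigma_*+\delta]$ at which $Q^\infty_\sigma$ is positive, and $\sigma_-$ the other one. On this interval $N_\sigma\geq b_0\|u\|^2$ with $b_0=\min(1,\sigma_*-\delta)$. For finite $\lambda$ we define
\[
\Lambda(\sigma)=\inf_{\|u\|=1}Q[u].
\]
This function is continuous, since $Q$ is a bounded form which is affine in $\sigma$.

By truncation we can choose $u$ of bounded support with $Q^\infty_{\sigma_-}[u]<0$. Eqs.~(\ref{loc}), (\ref{split}) and (\ref{tail}) give $Q[u]\to Q^\infty_{\sigma_-}[u]$. Thus $\Lambda(\sigma_-)<0$ for large $\lambda$.

On the other hand $\Lambda(\sigma_+)\geq0$ for large $\lambda$. Otherwise there would be $\lambda_i\to\infty$ and $u_i$ with $\|u_i\|=1$ and $Q[u_i]<0$. A subsequence converges locally uniformly, with locally weakly convergent derivatives, to some $u$. Lower semicontinuity gives $N^\infty_{\sigma_+}[u]\leq\liminf N_{\sigma_+}[u_i]$, and the two properties of $B_\sigma$ give $B_{\sigma_+}[u_i]\to B^\infty_{\sigma_+}[u]$. It follows that $Q^\infty_{\sigma_+}[u]\leq0$. It also follows that $B^\infty_{\sigma_+}[u]\geq b_0$, so that $u\neq0$. This is a contradiction.

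Hence for every large $\lambda$ there is a $\sigma$ with $|\sigma-\sigma_*|\leq\delta$ and $\Lambda(\sigma)=0$. We fix these values and take a minimizing sequence $u_i$ with weak limit $u$. Since $Q\geq0$, the Cauchy-Schwarz inequality gives $Q(u,\tilde u)=\lim Q(u_i,\tilde u)=0$ for all $\tilde u$. If $u$ were zero, we would have $\limsup B_\sigma[u_i]\leq C/\lambda$ and so $\liminf Q[u_i]\geq b_0-C/\lambda>0$. Thus $u$ is a nonzero stationary point of $Q$.

To recover the field equations we define
\begin{equation}
f(\tau)=-\int_\tau^\infty e^{\tau-\tau_1}F(\tau_1)\,d\tau_1,\qquad F=2v-4p'\chi-2\sigma\Theta v/\gamma .
\end{equation}
The integral converges, because $HF^2/\Theta$ is integrable at infinity, where $\Theta/H=O(r)$ and $e^{-\tau}=r^{-\lambda+o(1)}$. This $f$ solves Eq.~(\ref{f}). For a variation $\tilde u$ of compact support, the terms of $Q(u,\tilde u)$ in Eq.~(\ref{Q}) which contain $\tilde v$ add up to $\frac14\int HF\tilde v$. By Fubini's theorem this equals $-\frac14\int Hf\tilde z$. Then $Q(u,\tilde u)=0$ is the weak form of Eqs.~(\ref{G}) and (\ref{chi}). We have thus a smooth solution of Eqs.~(\ref{v})--(\ref{chi}).

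Consider its behavior at the origin. By Eq.~(\ref{log}), $u$ and $v/s$ are $O(|x|^{1/2})$. Since $\alpha>-1$, $F$ is integrable at $\tau=0$, and $f$ is bounded. The right-hand sides of Eqs.~(\ref{G}) and (\ref{chi}) are then $O(r|x|^{1/2})$. As in Section 3, $\dot u\to0$ and $u$ has a finite limit, and so $v=O(s)$. The orthonormal components of $\delta g$ are given by $n$, $w$, $\Gamma$ and $j/(hs)=\kappa r^2v/(\lambda hs)$. All of them are bounded.

For the behavior at infinity we restrict the integrals to $r\geq r_1$, with $r_1$ so large that $\Theta\geq\lambda$ and $\gamma\geq\lambda/2$ there. For $r_2>r_1$ let $\varrho=\min(r,r_2)^{10}$ and $I=\int\varrho H\Theta|u|^2$, which is finite. We write $c$ for constants which may depend on the solution but not on $r_2$. In this region $|F|\leq C\Theta(|u|+|v|)/\lambda$. Eq.~(\ref{young}), with the weights $\varrho\Theta/H$ and $\varrho H/\Theta$, gives
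\[
\int\varrho H\Theta v^2\leq CI+c,\qquad \int\varrho H\Theta^{-1}f^2\leq C\lambda^{-2}I+c .
\]
Multiply Eqs.~(\ref{G}) and (\ref{chi}) by $\varrho h\mu\Gamma$ and $\varrho h\chi$, add, and integrate by parts in $x$. Using $U_{\phi\phi}\geq0$ we get
\[
\frac12\int\varrho H\gamma|u'|^2+\sigma I\leq c+C\int\varrho H|u|\big(|u|+|v|+|f|\big)\leq c+\frac C\lambda I .
\]
For large $\lambda$ the last term is absorbed on the left. Letting $r_2\to\infty$ we find
\[
\int^\infty r^{11}\big(|\dot u|^2+r^2|u|^2+r^2v^2+r^{-2}f^2\big)\,dx<\infty .
\]
Eqs.~(\ref{v})--(\ref{chi}) and the one-dimensional Sobolev inequality now show that $u$, $f$, $r^2v$ and $\dot u$, $\dot f$, $\dot v$ are $O(r^{-4})$. The perturbation therefore vanishes at infinity. So does ${\cal A}$, and by Section 4 all the linearized Einstein equations hold.

It remains to exclude a pure gauge. Suppose that the perturbation is generated by the vector field $e^{\kappa t}(\xi Y\partial_t+\zeta Y\partial_x+\psi\hat\nabla^AY\partial_A)$. The form (\ref{ans}) requires $\zeta=\lambda\psi$ and $\dot\psi=-s\zeta$, so that $\zeta=\zeta_0e^{-\tau}$. One then finds
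\[
\chi=p\zeta,\qquad\Gamma=\zeta,\qquad v=(2\lambda s+a+p^2-3)\zeta .
\]
At the origin $v\to(\eta-3)\zeta_0$. Since our $v$ vanishes there and $\eta\neq3$, we get $\zeta_0=0$, which contradicts $u\neq0$.

As $\delta$ was arbitrary, we have proved the following result.

\medskip\noindent
\emph{Let $U$ be a polynomial in $\phi^2$ with nonnegative coefficients and $U(0)=0$. Every static, spherically symmetric, asymptotically flat solution with $\phi\not\equiv0$ has a regular growing mode. If $\eta\geq3$, or more generally if Eq.~(\ref{crit}) holds, it has a radial one. If $\eta\neq3$, it has an even-parity one for every spherical harmonic of sufficiently large degree $\ell$, with growth rate}
\begin{equation}
\kappa_\ell=h_0\sqrt{(1+\eta)\sigma_*}\,\left(\frac{s_0\,\ell^2}{2(1+\eta)}\right)^{2/(1+\eta)}\big(1+o(1)\big)\qquad(\ell\to\infty), \label{rate}
\end{equation}
\emph{where $\sigma_*(\eta)>0$ is given by Eq.~(\ref{s1}) or (\ref{s2}).}
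\medskip

The vacuum case $\eta=0$ provides an independent check of the equations. With $d=2\tau-3$ and $\Psi=\Gamma-v/d$, the limiting forms of Eqs.~(\ref{v}), (\ref{G}) and ${\cal A}=0$ give
\[
(\tau\Psi')'=\Big(\sigma\tau^3+\frac{4\tau-2}d+\frac{8\tau}{d^2}\Big)\Psi .
\]
This is solved by $\Psi=e^{-\tau^2/3}/d$ with $\sigma=4/9$. For the negative mass Schwarzschild metric $h_0=1/s_0=2|M|$, and Eq.~(\ref{scale}) gives $\kappa\simeq\ell^4/(12|M|)$. This agrees with the exact value $(\ell-1)\ell(\ell+1)(\ell+2)/(12|M|)$ of Ref.~\cite{gd}.

\section{Conclusion}

No static, spherically symmetric configuration of a real scalar field with a potential of the class considered is linearly stable. The conclusion of Ref.~\cite{js} is thus correct, although it cannot be reached with bounded radial perturbations alone. The radially stable solutions of Refs.~\cite{cdl,tzt} must have $\eta<3$, and they have infinitely many growing nonradial modes. This answers the question raised in Ref.~\cite{cdl}.

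For $\eta\neq3$ the instability is also stronger than a radial one, because the rates (\ref{rate}) are unbounded. At any fixed positive time, the linearized evolution is unbounded in every norm in which these modes are finite.

The result is linear, and it refers to perturbations which are bounded at the singularity. We have not determined the lowest unstable multipole, nor whether growing nonradial modes exist for $\eta=3$.

\end{document}
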